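\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\G}{\varGamma}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gau}{Gau}

\begin{document}

\title{Proper Cartan Groupoids:\\ The Decision Problem and the Flat Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
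\maketitle

\begin{abstract}
We show that no algorithm decides whether a compact Lie groupoid admits a multiplicative connection. For regular groupoids the problem is decidable up to rank two, and is equivalent to the halting problem in rank three. We also prove a multiplicative analogue of Haefliger's theorem on open manifolds, which tells when a multiplicative connection can be deformed into a flat one.
\end{abstract}

\tableofcontents

\section*{Introduction}

Ehresmann asked which principal bundles carry a Cartan parallelism, and reduced the question to one about the tangent bundle of the base \cite{Ehr}. The same question makes sense for any Lie groupoid, where the parallelism is replaced by a \emph{multiplicative}, or \emph{Cartan}, connection \cite{Bl16,CSS}. Such a connection turns the adjoint complex into a genuine representation, and it is the input for constructions such as the Chern--Weil theory of \cite{AMS}. The \emph{flat} Cartan connections have a special status, because they exhibit the groupoid locally as the action of a Lie algebra \cite{Bl06}. They underlie Behrend's cofoliations of stacks \cite{Beh}, the pseudo-\'etale groupoids of \cite{Tang}, and the treatment of Haefliger's differentiable cohomology in \cite{AC}.

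In the introduction of \cite{T14} Trentinaglia set out three tasks: to decide whether a given Lie groupoid has a Cartan connection; to decide when two of them can be deformed into each other; and to do the same for flat connections. For proper groupoids he reduced the first two tasks to the regular case \cite{T22}. He solved the regular case in rank zero, in rank one for connected source fibers, and in rank two under further hypotheses on the source fibers \cite{T18,T22}. The resolution algorithm of \cite[\S2.2]{T22} is conditional on the possibility of solving the regular case in every rank. The third task was left aside, with the remark that it seemed to call for a multiplicative version of the Haefliger--Thurston theory of foliations.

The present article deals with the first and the third task. As to the first, we show that the condition on which the algorithm of \cite{T22} rests cannot be met, and we find the rank at which it fails. In rank at most two there is a cohomological criterion, valid for all proper regular groupoids, and it can be checked by integer linear algebra. In rank three, every computably enumerable set of integers is the answer to the existence problem for some sequence of compact groupoids with circle isotropy and with one and the same orbit foliation. Ehresmann's original problem turns out to be undecidable as well, already for torus bundles over a fixed simply connected six-manifold.

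As to the third task, we introduce \emph{Haefliger structures} on Lie groupoids. These can be pulled back along arbitrary homomorphisms, and the flat Cartan connections are the nondegenerate ones among them. We prove that on an \emph{open} groupoid a Cartan connection can be deformed into a flat one as soon as its adjoint representation carries a suitable Haefliger structure, and that for proper groupoids this condition is also necessary. No regularity is required. The open groupoids include the product of any Lie groupoid, proper or not, with the pair groupoid of the line. Thus Haefliger's half of the hoped-for theory \cite{Hae} holds. Thurston's half, on closed manifolds \cite{Thu}, has no multiplicative analogue.

Several of our tools are borrowed. The encoding of Diophantine equations in cup products is due to \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'\i nek and Wagner \cite{CKMVW}, and Manin and Weinberger combined it with Pontryagin classes in their work on immersions \cite{MW}. What is needed here in addition is a way of forcing the isotropy to act nontrivially, in the lowest rank where this produces quadratic equations. The flexibility argument follows Gromov \cite{Gro}, in the form given by Eliashberg and Mishachev \cite{EM}; compare \cite{Ber} for regular foliations. For transitive groupoids it amounts to the classical $h$-principle for locally homogeneous structures on open manifolds. We point out two limits of our results. The algorithm in rank two is proved for regular groupoids only, and the second task is treated only for flat connections.

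The results are stated in section \ref{sec:results}. Sections \ref{sec:low} and \ref{sec:dioph} contain the proofs for the decision problem, and sections \ref{sec:hae} and \ref{sec:proof} those for flat connections.

\section{Preliminaries}\label{sec:prelim}

Readers who know multiplicative connections need only look at the notation and at Example \ref{ex:gauge}.

Manifolds, including the manifolds of arrows, are smooth, Hausdorff and second countable. For a Lie groupoid $\G\tto M$ we write $s,t$ for source and target, $A=1^*\ker ds$ for the Lie algebroid, $\rho:A\to TM$ for the anchor, and $\fb_x=\ker\rho_x$ for the isotropy Lie algebra at $x$. The groupoid is \emph{proper} if $(t,s)$ is a proper map. It is \emph{regular of rank $r$} if all orbits have dimension $r$, and then $L=\rho(A)$ is its \emph{longitudinal bundle}. We regard $M$ as a subspace of the classifying space $B\G$.

A \emph{connection} is a splitting $\eta:s^*TM\to T\G$ of $ds$, and its \emph{effect} is $\lambda=dt\circ\eta$. It is a \emph{Cartan connection} if its image $\varPhi$ is a subgroupoid of $T\G\tto TM$. A Cartan connection is \emph{flat} if $\varPhi$ is involutive. A \emph{deformation} is a smooth one-parameter family of Cartan connections.

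Let $E$ be a representation of $\G$. A form $\omega\in\Omega^1(\G;s^*E)$ is \emph{multiplicative} if
\begin{equation}\label{eq:mult}
\omega(w_1\cdot w_2)=g_2^{-1}\,\omega(w_1)+\omega(w_2)
\end{equation}
for all composable $w_i\in T_{g_i}\G$. Its \emph{symbol} $\sigma(\omega):A\to E$ is its restriction to $A$. Every $\beta\in\Omega^1(M;E)$ gives a multiplicative form
\[
\delta\beta=g^{-1}\,t^*\beta-s^*\beta,\qquad \sigma(\delta\beta)=\beta\circ\rho .
\]
By \eqref{eq:mult}, $\omega(X\cdot0_g)=g^{-1}\sigma(\omega)X$ for $X\in A_{tg}$. Hence $\ker\omega$ is a Cartan connection whenever $\sigma(\omega)$ is invertible. Conversely, a Cartan connection $\varPhi$ determines a representation $\alpha^\varPhi$ on $A$, which restricts to the adjoint action on the spaces $\fb_x$. It also determines a multiplicative form $\omega^\varPhi$ with values in $\alpha^\varPhi$, with kernel $\varPhi$ and symbol $\id$. The two constructions are inverse to each other once $A$ and $E$ are identified by the symbol; see \cite{CSS} or \cite[\S3.1]{T22}.

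We shall use two results of Trentinaglia.

\begin{thm}[{\cite[Theorem 2.5]{T22}}]\label{thm:long}
A proper regular Lie groupoid admits a Cartan connection if and only if it has a representation on its longitudinal bundle.
\end{thm}

\begin{thm}[{\cite[Theorem 4.7]{T22}}]\label{thm:near}
Let $\G$ be compact, and fix a Riemannian metric on $M$. For the effect $\lambda$ of a connection put
\[
b(\lambda)=\sup\|\lambda_g\|,\qquad
r(\lambda)=\sup\|\id-\lambda_{1x}\|+\sup\|\lambda_{gh}-\lambda_g\lambda_h\|.
\]
If $r(\lambda)\le\min\{\frac14,\frac19b(\lambda)^{-2}\}$ for some connection, then $\G$ admits a Cartan connection.
\end{thm}

\begin{exmp}\label{ex:gauge}
Let $M\to B$ be a fiber bundle of closed manifolds with connected fibers, and let $P\to M$ be a principal bundle for a torus $T$. Let $\Gau_B(P)\tto M$ be the groupoid of all equivariant maps $P_x\to P_y$, where $x$ and $y$ lie over the same point of $B$. It is compact, source connected and regular, with isotropy $T$. Its longitudinal bundle is the vertical tangent bundle of $M\to B$. When $B$ is a point it is the gauge groupoid of $P$, and its Cartan connections correspond to the Cartan parallelisms on $P$.

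Let $E$ be a representation of $\Gau_B(P)$. Any two points of $P$ over the same point of $B$ determine an arrow, so the pullback of $E$ to $P$ descends to a vector bundle $W\to B$, with a fiberwise linear action of $T$. Then $E=(P\times_BW)/T$. Conversely, every such $W$ gives a representation. By Theorem \ref{thm:long}, therefore, \emph{$\Gau_B(P)$ admits a Cartan connection if and only if $L\cong(P\times_BW)/T$ for some such $W$.}
\end{exmp}

\subsection{The problems}

To speak of algorithms we need finite descriptions. We call a compact Lie groupoid a \emph{Nash groupoid} if $M$ and $\G$ are smooth semialgebraic subsets of Euclidean spaces and the structure maps are smooth and semialgebraic. It is understood to be given by formulas with real algebraic coefficients. We use two facts about such data \cite{BPR}: first-order statements about them are decidable, and compact semialgebraic sets can be triangulated effectively, compatibly with given semialgebraic subsets.

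\begin{prob}\label{prob:dec}
Given a Nash groupoid, decide whether it admits a Cartan connection.
\end{prob}

\begin{prob}\label{prob:flat}
When does a Lie groupoid admit a flat Cartan connection? When can a given Cartan connection be deformed into a flat one?
\end{prob}

\section{Statement of main results. Applications}\label{sec:results}

\subsection{The decision problem}

We start with a statement that does not depend on any way of encoding groupoids.

\begin{thm}\label{thm:three}
Let $S\subset\N$ be computably enumerable. There exist a closed connected $12$-manifold $M$, a fiber bundle $M\to B$ with fiber $S^1\times S^2$, and circle bundles $P,Q$ over $M$, such that for every $k\in\N$
\[
\Gau_B(P\otimes Q^{k})\text{ admits a Cartan connection}\iff k\in S .
\]
\end{thm}

These groupoids are compact, source connected and regular of rank three. Their orbits are parallelizable, so there is no obstruction along any single orbit. In lower rank the situation is entirely different. For a plane bundle $L$ we write $\mathcal Z_L$ for the orientation local system and $e(L)\in H^2(M;\mathcal Z_L)$ for the Euler class.

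\begin{thm}\label{thm:two}
Let $\G\tto M$ be proper and regular of rank $r$.
\begin{enumerate}
\item If $r=1$, it admits a Cartan connection if and only if $w_1(L)$ is the restriction of a class in $H^1(B\G;\Z/2)$.
\item If $r=2$, it admits a Cartan connection if and only if there are a local system $\mathcal Z$ of infinite cyclic groups on $B\G$ and an isomorphism $\mathcal Z|M\cong\mathcal Z_L$ for which $e(L)$ is the restriction of a class in $H^2(B\G;\mathcal Z)$.
\end{enumerate}
\end{thm}

In rank zero there is always a Cartan connection, by Theorem \ref{thm:long}. Theorem \ref{thm:two} removes from the existence results of \cite{T18,T22} all hypotheses on the source fibers. The two theorems lead to the following answer to Problem \ref{prob:dec}.

\begin{thm}\label{thm:dec}
\begin{enumerate}
\item The set of Nash groupoids that admit a Cartan connection is computably enumerable.
\item Problem \ref{prob:dec} is decidable for regular groupoids of rank at most two.
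\item Problem \ref{prob:dec} is equivalent to the halting problem, and it remains so for source-connected regular groupoids of rank three with circle isotropy.
\end{enumerate}
\end{thm}

In particular the extension problem \cite[Problem 1.1]{T22} has no algorithmic solution, even with empty initial data. Nor is the difficulty caused by intransitivity or by infinite fundamental groups:

\begin{thm}\label{thm:six}
Let $S\subset\N$ be computably enumerable. There exist a closed simply connected $6$-manifold $M$ and principal torus bundles $P_k\to M$, with Chern classes depending affinely on $k\in\N$, such that the gauge groupoid of $P_k$ admits a Cartan connection if and only if $k\in S$. The fundamental group of each $P_k$ is finite.
\end{thm}

\subsection{Flat connections}

\begin{defn}\label{def:hae}
A \emph{Haefliger structure} on a representation $E$ of $\G$ consists of a flat linear connection $\nabla$ on $E$, a fiberwise Lie bracket which is parallel and $\G$-invariant, and a multiplicative form $\omega$ with values in $E$, such that
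\begin{equation}\label{eq:hae}
d^{s^*\nabla}\omega+\tfrac12[\omega,\omega]=0,\qquad
g^{-1}\circ t^*\nabla\circ g=s^*\nabla+\ad\omega .
\end{equation}
A \emph{formal flat connection} is a Haefliger structure together with a form $\beta\in\Omega^1(M;E)$ for which $\sigma(\omega)+\beta\circ\rho$ is invertible. Its \emph{underlying Cartan connection} is $\ker(\omega+\delta\beta)$.
\end{defn}

The pullback of a Haefliger structure along any homomorphism of Lie groupoids is a Haefliger structure. For example, a homomorphism $\phi$ from $\G$ to a Lie group $G$ gives one with $E=M\times\fg$, action $\Ad\circ\phi$, and $\omega=\phi^{-1}d\phi$. When $\beta=0$, the first equation in \eqref{eq:hae} shows that the underlying connection is flat. Every flat connection is obtained in this way:

\begin{prop}\label{prop:flat}
If $\varPhi$ is a flat Cartan connection, then $\omega^\varPhi$ is part of a Haefliger structure on $\alpha^\varPhi$.
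\end{prop}

A proper groupoid is \emph{invariantly linearizable} if every orbit $O$ has an invariant open neighborhood over which the groupoid is isomorphic to the action groupoid of $\G|O$ on an invariant open ball bundle in the normal bundle of $O$. This holds for source-proper groupoids \cite{CS}, and hence for their pullbacks along fiber bundles.

\begin{defn}\label{def:open}
We call a Lie groupoid \emph{open} in either of the following cases.
\begin{enumerate}
\item[(i)] It is proper and invariantly linearizable, and no orbit has a compact component.
\item[(ii)] It is the product of an arbitrary Lie groupoid with the pair groupoid of $\R$.
\end{enumerate}
\end{defn}

\begin{thm}[$h$-principle]\label{thm:h}
On an open Lie groupoid, the Cartan connection underlying any formal flat connection can be deformed into a flat one. In case \textup{(i)}, if $\beta$ vanishes on an invariant neighborhood of a closed invariant set $C$, the deformation can be taken constant over a neighborhood of $C$.
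\end{thm}

This answers Problem \ref{prob:flat} for open groupoids in the same terms in which Haefliger's theorem answers the corresponding problem for plane fields.

\begin{cor}\label{cor:h}
Let $\G\tto M$ be open.
\begin{enumerate}
\item It admits a flat Cartan connection if and only if there are a Haefliger structure $(E,\nabla,\omega)$ and a vector bundle isomorphism $A\to E$ which agrees with $\sigma(\omega)$ on every $\fb_x$.
\item If $\G$ is proper, a Cartan connection $\varPhi$ can be deformed into a flat one if and only if $\alpha^\varPhi$ carries a Haefliger structure whose symbol is the identity on every $\fb_x$.
\item In case \textup{(i)}, let $\varPhi_0,\varPhi_1$ be flat, and regard $\R$ as a unit groupoid. Then $\G\times\R$ has a flat connection which is pulled back from $\varPhi_0$ near $(-\infty,0]$ and from $\varPhi_1$ near $[1,\infty)$ if and only if it has a formal flat connection which is so pulled back, with $\beta=0$ there.
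\end{enumerate}
\end{cor}

The relation in the third statement is the analogue of integrable homotopy. It implies that $\varPhi_0$ and $\varPhi_1$ can be deformed into each other through flat connections. In the absence of fundamental groups, the existence criterion involves compact groups only:

\begin{cor}\label{cor:compact}
Let $\G\tto M$ be proper, open and source connected, and suppose that the manifolds $M$ and $\G$ are connected and simply connected. Then $\G$ admits a flat Cartan connection if and only if there are a compact Lie group $K$, a homomorphism $\phi:\G\to K$, and a trivialization $A\cong M\times(\mathfrak k\oplus\R^j)$ which restricts to $(d\phi,0)$ on every $\fb_x$.
\end{cor}

Openness cannot be dropped. A Cartan connection on the pair groupoid of a manifold is a parallelism, and it is flat exactly when the structure functions of the parallelism are constant. On $S^7$ every parallelism underlies a formal flat connection, built on the trivial homomorphism to $\R^7$. None is flat, because $S^7$ is not a Lie group.

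\section{Groupoids of rank at most two}\label{sec:low}

\subsection{Proof of Theorem \ref{thm:two}}

A representation on $L$ extends $L$ to a vector bundle on $B\G$. The conditions are therefore necessary, by Theorem \ref{thm:long}. For the converse we construct a representation on $L$.

A local system $\mathcal Z$ of infinite cyclic groups on $B\G$ is the same thing as a $\G$-equivariant one on $M$. It gives a representation on the line bundle $\mathcal R=\mathcal Z\otimes\R$. If $r=1$, take the local system defined by the given class in $H^1(B\G;\Z/2)$. Then $w_1(\mathcal R)=w_1(L)$, so $\mathcal R\cong L$, and we are done.

Let $r=2$, and let $\mathcal T=\mathcal R/\mathcal Z$, a bundle of circle groups. On the nerve $\G_\bullet$ we have the exact sequence of sheaves
\[
0\to\mathcal Z\to C^\infty(\mathcal R)\to C^\infty(\mathcal T)\to0 .
\]
The cohomology of the first sheaf is $H^*(B\G;\mathcal Z)$. That of the second is the differentiable cohomology of $\G$ with coefficients in $\mathcal R$, which vanishes in positive degrees by properness \cite[Proposition 1]{Cra}. Hence
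\[
H^1(\G_\bullet;C^\infty(\mathcal T))\cong H^2(B\G;\mathcal Z),
\]
compatibly with the analogous isomorphism for the manifold $M$. The left-hand side classifies smooth $\G$-equivariant $\mathcal T$-torsors over $M$; cf.\ \cite{BX}. A $\mathcal T$-torsor is the unit circle bundle of a Euclidean plane bundle with orientation system $\mathcal Z$, and its class is the Euler class of that bundle. So the given class on $B\G$ yields a representation on a plane bundle which has the same orientation system and Euler class as $L$. By the isomorphism for $M$, this bundle is isomorphic to $L$. \qed

\subsection{Proof of Theorem \ref{thm:dec}, parts 1 and 2}

\emph{Part 1.} Use the metrics induced by the ambient Euclidean spaces. Let $\eta_0$ be the connection orthogonal to $\ker ds$, and let $\varPi$ be the orthogonal projection onto $\ker ds$. Consider the connections $\eta_0+\varPi\circ F$, where $F$ is a matrix of polynomials with rational coefficients. They are semialgebraic, and they are $C^0$-dense among all connections. We enumerate them and test the inequality of Theorem \ref{thm:near}, which is a first-order statement. If the test ever succeeds, there is a Cartan connection. Conversely, if there is one, the test succeeds for all sufficiently good approximations to it, since $b(\lambda)$ stays bounded while $r(\lambda)$ tends to zero.

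\emph{Part 2.} Let $B_3$ be the third stage of Milnor's construction of $B\G$. It is the compact semialgebraic set of all points
\[
(t_i,\ t_ix_i,\ t_it_jg_{ij})_{0\le i,j\le3},
\]
where $(t_i)$ lies in the standard $3$-simplex and the arrows $g_{ij}:x_j\to x_i$ satisfy $g_{ij}g_{jk}=g_{ik}$. It contains $M$ as the locus $t_0=1$. The map $B_3\to B\G$ is $3$-connected, its homotopy fibers being joins of four source fibers. We may therefore use $B_3$ in place of $B\G$ in Theorem \ref{thm:two}.

Glue the unit disk bundle $D$ of $L$ to $B_3$ along $M$, and triangulate the result compatibly with $M$, $B_3$, $D$ and $\partial D$. Up to isomorphism there are finitely many local systems $\mathcal Z$ of infinite cyclic groups on this complex, and they can be listed. Over a component of $M$, the group $H^r(D,\partial D;\mathcal Z)$ is infinite cyclic if $\mathcal Z$ is isomorphic there to the orientation system of $L$, and it is zero otherwise. This decides the case $r=1$. For $r=2$, the choices of a generator over each component correspond to the isomorphisms $\mathcal Z|M\cong\mathcal Z_L$, and each choice restricts on $M$ to the corresponding Euler class. It remains to test, finitely many times, whether a given class lies in the image of $H^2(B_3;\mathcal Z)\to H^2(M;\mathcal Z)$. Each test is a system of linear equations over $\Z$. \qed

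\section{Diophantine groupoids}\label{sec:dioph}

Fix a computably enumerable set $S\subset\N$. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, $S$ is the set of those $k\in\N$ for which a certain polynomial equation with parameter $k$ has an integer solution. By introducing unknowns for intermediate products we reduce this equation to a system of degree two, which we homogenize with a variable $x_0$. We obtain integral symmetric bilinear forms $q_1,\dots,q_m$ on $\Z^{n+1}$ such that
\begin{equation}\label{eq:dprm}
k\in S\iff\text{some $x\in\Z^{n+1}$ satisfies }x_0=1,\ x_1=k,\ q_j(x,x)=0\text{ for all }j.
\end{equation}

\subsection{Proof of Theorem \ref{thm:three}}

\paragraph{Step 1: a complex.} Take a wedge of $2$-spheres $\iota_0,\dots,\iota_n$, and let $h_i$ be the Hopf map into the $i$-th sphere. For each $j$, with $(q_j^{ii'})$ the matrix of $q_j$, attach a $4$-cell along
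\[
\sum_iq_j^{ii}\,h_i+\sum_{i<i'}q_j^{ii'}\,[\iota_i,\iota_{i'}],
\]
where the brackets are Whitehead products. Call the result $X_0$. Now wedge on two circles $\gamma_0,\gamma_1$, and attach two $3$-cells along $[\gamma_0,\iota_0]$ and $[\gamma_0,\iota_1]-[\gamma_1,\iota_0]$. Call the result $X$.

All cellular differentials vanish. So $H^*(X;\Z)$ is free on the classes dual to the cells: $y_0,y_1$ in degree one, $e_0,\dots,e_n$ in degree two, $z_1,z_2$ in degree three, and $u_1,\dots,u_m$ in degree four. The cup products are read off from the attaching maps. Put $e(x)=\sum x_ie_i$ and $y(k)=y_0+ky_1$. With suitable orientations of the cells,
\begin{equation}\label{eq:cup}
e(x)^2=\sum_jq_j(x,x)\,u_j,\qquad e(x)\,y(k)=x_0\,z_1+(x_1-kx_0)\,z_2 .
\end{equation}

Let $\tau$ generate $H^1(S^1;\Z)$. Let $Y$ be obtained from $X\times S^1$ by collapsing $X_0\times S^1$ onto $X_0$. This removes all $5$-cells, so $Y$ is a complex of dimension four. Its cohomology embeds in that of $X\times S^1$ as the subring spanned by $H^*(X)$ and by the classes $y_0\tau$, $y_1\tau$, $z_1\tau$, $z_2\tau$.

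Since $BSU(2)\to K(\Z,4)$ is $5$-connected, the second Chern class is a bijection from isomorphism classes of $SU(2)$-bundles on $Y$ to $H^4(Y;\Z)$. Let $U$ be the bundle with $c_2(U)=-2z_1\tau$, and let $V=\ad U$. This is an oriented real bundle of rank three, with
\begin{equation}\label{eq:V}
w_2(V)=0,\qquad p_1(V)=-4c_2(U)=8z_1\tau .
\end{equation}
Let $P$ and $Q$ be the circle bundles on $Y$ with Chern classes $2y_0\tau$ and $2y_1\tau$. Let $\mathcal P_k$ be the complex line bundle associated with $P\otimes Q^k$, so that $c_1(\mathcal P_k)=2y(k)\tau$.

\paragraph{Step 2: the groupoids.} Embed a $4$-dimensional polyhedron homotopy equivalent to $X$ in $\R^{10}$. Let $N$ be a smooth regular neighborhood of it, and let $B=\partial N$. By duality, $H^i(N,B)\cong H_{10-i}(X)=0$ for $i\le5$. So the map $B\to X$ induces isomorphisms on cohomology in degrees at most four, and in particular $B$ is connected.

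Pull $V$, $P$ and $Q$ back to smooth bundles on $B\times S^1$, and let $M$ be the unit sphere bundle of $V$. We omit further pullbacks from the notation. The composite $M\to B\times S^1\to B$ is a fiber bundle with fiber $S^1\times S^2$. Its vertical tangent bundle is the sum of the tangent bundle along the spheres and a trivial line, so
\begin{equation}\label{eq:LV}
L\cong V .
\end{equation}
By the Gysin sequence, pullback from $B\times S^1$ to $M$ is injective on $H^2(-;\Z/2)$. It is also injective on $H^4(-;\Q)$, because the Euler class of $V$ is torsion. Put $\G_k=\Gau_B(P\otimes Q^k)$.

\paragraph{Step 3: a solution gives a connection.} Let $x$ be as in \eqref{eq:dprm}. Let $\mathcal N$ be the line bundle on $Y$ with Chern class $e(x)+y(k)\tau$. By \eqref{eq:cup},
\[
c_2(\mathcal N\oplus\mathcal N^{-1})=-e(x)^2-2\,e(x)\,y(k)\,\tau=-2z_1\tau .
\]
Hence $U\cong\mathcal N\oplus\mathcal N^{-1}$, and $V\cong\mathcal N^2\oplus\R$. Over $B\times S^1$ we have $\mathcal N^2\cong W\otimes\mathcal P_k$, where $W$ is the line bundle on $B$ with Chern class $2e(x)$. By \eqref{eq:LV} and Example \ref{ex:gauge}, $\G_k$ admits a Cartan connection.

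\paragraph{Step 4: a connection gives a solution.} Suppose that $\G_k$ admits a Cartan connection. By Example \ref{ex:gauge}, $L$ is associated with a real vector bundle of rank three over $B$ carrying a fiberwise circle action. If the action were trivial, $p_1(L)$ would come from $B$. This is excluded by \eqref{eq:V} and \eqref{eq:LV}, since $z_1\tau$ does not come from $B$. As $B$ is connected, it follows that
\[
L\cong(W\otimes\mathcal P_k^{\,w})\oplus W_0
\]
for an integer $w\ne0$, a complex line bundle $W$ on $B$, and a real line bundle $W_0$ on $B$.

The class $w_2(L)$ is zero, and it is the reduction of $c_1(W)+2w\,y(k)\tau$. So $c_1(W)=2e(x)$ for some $x\in\Z^{n+1}$. Comparing Pontryagin classes in $H^4(B\times S^1;\Q)$, we find
\[
8z_1\tau=4\bigl(e(x)+w\,y(k)\tau\bigr)^2=4e(x)^2+8w\,e(x)\,y(k)\,\tau .
\]
By \eqref{eq:cup} this says that $q_j(x,x)=0$ for all $j$, that $wx_0=1$, and that $x_1=kx_0$. Thus $x$ or $-x$ is a solution as in \eqref{eq:dprm}, and $k\in S$. \qed

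\subsection{Proof of Theorem \ref{thm:dec}, part 3}

By part 1, Problem \ref{prob:dec} reduces to the halting problem. For the converse, take for $S$ the halting set. It suffices to compute from $k$ a Nash groupoid isomorphic to $\G_k$.

We may fix finitely many data once and for all. Approximating a defining function of the hypersurface $B\subset\R^{10}$ by a rational polynomial, we may assume that $B$ is semialgebraic. Each of the bundles $V$, $P$, $Q$ on $B\times S^1$ is given by a smooth field of self-adjoint projections. Approximate this field by a self-adjoint matrix of rational polynomials, and take the spectral projection for the eigenvalues near $1$. This gives an isomorphic bundle, described by a smooth semialgebraic field of projections with real algebraic coefficients.

Now $M$ is semialgebraic, and the projection $\varPi_k$ describing $\mathcal P_k$ is a tensor product which can be written down from $k$. The arrows of $\G_k$ are the triples $(x',u,x)$, where $x,x'\in M$ lie over the same point of $B$ and $u$ is a matrix with $u^*u=\varPi_k(x)$ and $uu^*=\varPi_k(x')$. They are composed by matrix multiplication. \qed

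\subsection{Proof of Theorem \ref{thm:six}}

We use Wall's realization theorem \cite[Theorem 5]{Wall}. Let $H$ be a finitely generated free abelian group, with a symmetric trilinear form $\mu$ and a linear form $p$, such that
\[
\mu(a,a,a')\equiv\mu(a,a',a')\pmod 2,\qquad p(a)\equiv4\mu(a,a,a)\pmod{24}.
\]
Then there is a closed simply connected spin $6$-manifold with torsion-free cohomology, with $H^2=H$, cup form $\mu$ and Pontryagin class $p$, and with any prescribed even third Betti number.

Let $\varLambda=\Z^{n+3}$, with coordinates $x_0,\dots,x_n,u,v$. List as pairs $(R_j,r_j)$ the following quadratic forms on $\varLambda$ and prescribed values:
\[
u^2,\ v^2,\ x_0^2\quad\text{with value }1;\qquad
2uv,\ 2ux_i,\ 2vx_i,\ q_j(x,x)\quad\text{with value }0 .
\]
We regard each $R_j$ as an integral symmetric bilinear form. Let $\varLambda'$ be free on one generator $f_j$ for each pair, and let $H=\varLambda\oplus\varLambda'$. Put
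\[
\mu(a,a',f_j)=12R_j(a,a')\quad(a,a'\in\varLambda),\qquad p(f_j)=48r_j,\qquad p|\varLambda=0,
\]
and let $\mu$ vanish when no argument, or more than one, lies in $\varLambda'$. Wall's congruences hold. Choose the third Betti number so that the resulting manifold $M$ has Euler characteristic zero.

Let $\varLambda_k\subset\varLambda$ be the sublattice $x_1=kx_0$. Let $P_k$ be the principal bundle, for a torus of dimension $n+2$, whose Chern classes are twice the obvious basis of $\varLambda_k$. These classes are linearly independent, so $\pi_1(P_k)$ is finite. By Example \ref{ex:gauge}, the gauge groupoid of $P_k$ admits a Cartan connection if and only if $TM$ is isomorphic to a sum $F$ of three complex line bundles with Chern classes $2a_1,2a_2,2a_3$, where $a_i\in\varLambda_k$.

Any such $F$ is spin, and its Euler class $8a_1a_2a_3$ is zero. The same is true of $TM$. We claim that $F\cong TM$ if and only if $p_1(F)=p_1(TM)$. Indeed, under $\mathit{Spin}(6)\cong SU(4)$ a spin bundle of rank six corresponds to an $SU(4)$-bundle, with $p_1=-2c_2$ and $e=\pm c_3$. On $M$, which is simply connected and has torsion-free cohomology, $SU(4)$-bundles are in the stable range and are determined by their Chern classes. This proves the claim.

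Since $p_1(F)=4(a_1^2+a_2^2+a_3^2)$, the equality of Pontryagin classes reads
\begin{equation}\label{eq:gram}
R_j(a_1,a_1)+R_j(a_2,a_2)+R_j(a_3,a_3)=r_j\qquad\text{for all }j .
\end{equation}
Given a solution, collect the corresponding coordinates of $a_1,a_2,a_3$ into vectors $\mathbf x_0,\dots,\mathbf x_n,\mathbf u,\mathbf v\in\Z^3$. By \eqref{eq:gram}, the vectors $\mathbf u,\mathbf v,\mathbf x_0$ are orthonormal, and every $\mathbf x_i$ is orthogonal to $\mathbf u$ and $\mathbf v$. So $\mathbf x_i=\xi_i\mathbf x_0$ with $\xi_i\in\Z$. Then $\xi_0=1$ and $\xi_1=k$, and the remaining equations say that $q_j(\xi,\xi)=0$. Hence $k\in S$. Conversely, if $\xi$ is a solution as in \eqref{eq:dprm}, then $a_1=(\xi,0,0)$, $a_2=(0,1,0)$ and $a_3=(0,0,1)$ lie in $\varLambda_k$ and solve \eqref{eq:gram}. \qed

\section{Haefliger structures}\label{sec:hae}

\subsection{Proof of Proposition \ref{prop:flat}}

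The infinitesimal content of the proposition is due to Blaom \cite{Bl06,Bl16}; see also \cite{AC}. We give a direct argument, which needs no connectedness assumptions.

Being stable under inversion, $\varPhi$ is complementary to $\ker dt$ as well as to $\ker ds$. Its leaves are therefore locally the images of bisections, which we call \emph{horizontal}. One germ of horizontal bisection passes through each arrow, and products and inverses of horizontal bisections are horizontal. The unit section is tangent to $\varPhi$ and has normal bundle $A$. Let $\nabla$ be the flat connection on $A$ given by its linear holonomy. The local parallel sections are the velocities $a=\dot b_0$ of the families $b_\epsilon$ of horizontal bisections with $b_0=1$.

Let $\mathcal L$ be the local leaf space of $\varPhi$ at an arrow $g:x\to y$. A parallel section $a$ near $x$ defines a vector field $\hat a$ on $\mathcal L$, the derivative of $b\mapsto b\,b_\epsilon$. A parallel section $a'$ near $y$ defines a vector field $\check a'$, the derivative of $b\mapsto b'_\epsilon\,b$. Each of the two families provides a frame of $\mathcal L$, and they commute by associativity. A vector field commuting with a frame is locally determined by its value at one point. So the $\hat a$ are exactly the fields which commute with all the $\check a'$, and they form a Lie algebra. We define a bracket of parallel sections by $[\hat a_1,\hat a_2]=\widehat{[a_1,a_2]}$. It does not depend on $g$, because left translation by a horizontal bisection preserves the fields $\hat a$. Conjugation by horizontal bisections preserves parallel sections and their bracket, and it defines a representation of $\G$ on $A$.

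Let $\omega$ be the pullback to $\G$ of the form on $\mathcal L$ given by $\omega(\hat a)=a$. It has kernel $\varPhi$ and symbol $\id$. Differentiating a product of two families of horizontal bisections gives \eqref{eq:mult}. So the representation is $\alpha^\varPhi$, and $\omega=\omega^\varPhi$.

The first equation in \eqref{eq:hae} restates the definition of the bracket. For the second, note that $\omega(\check a')$ is the section $u=g^{-1}a'$ of $s^*A$. The relations $[\hat a,\check a']=0$ then read $du+[\omega,u]=0$. Thus $g^{-1}$ takes the parallel sections of $t^*\nabla$ to those of $s^*\nabla+\ad\omega$. \qed

\subsection{Three moves}\label{sub:moves}

We say that $\theta$ is a \emph{Maurer--Cartan form} for a connection $D$ if $d^D\theta+\frac12[\theta,\theta]=0$. In that case $\theta+\theta'$ is Maurer--Cartan for $D$ if and only if $\theta'$ is Maurer--Cartan for $D+\ad\theta$. We shall modify formal flat connections $(E,\nabla,\omega,\beta)$ in the following ways.

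\begin{description}
\item[M1.] Move $\beta$ along a path on which $\sigma(\omega)+\beta\circ\rho$ stays invertible. This deforms the underlying Cartan connection.

\item[M2.] Given a Maurer--Cartan form $\theta\in\Omega^1(M;E)$ for $\nabla$, pass to
\[
(E,\ \nabla+\ad\theta,\ \omega+\delta\theta,\ \beta-\theta).
\]
The connection $\nabla+\ad\theta$ is flat and preserves the bracket, and the second equation in \eqref{eq:hae} clearly persists. By that equation, $g^{-1}t^*\theta$ is Maurer--Cartan for $s^*\nabla+\ad\omega$. Hence $\omega+g^{-1}t^*\theta=s^*\theta+(\omega+\delta\theta)$ is Maurer--Cartan for $s^*\nabla$, and so $\omega+\delta\theta$ is Maurer--Cartan for $s^*(\nabla+\ad\theta)$. The new data are thus a formal flat connection. The underlying Cartan connection is unchanged.

\item[M3.] Let $b_\epsilon:M\to\G$ be a path of sections of $s$, with $b_0=1$, such that each $h_\epsilon=t\circ b_\epsilon$ is a local diffeomorphism. The maps
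\[
g\mapsto b_\epsilon(tg)\,g\,b_\epsilon(sg)^{-1}
\]
are homomorphisms $\G\to\G$ and local diffeomorphisms. Pull all the data back along them. This deforms the underlying Cartan connection and replaces $\beta$ by $h_1^*\beta$.
\end{description}

A move is \emph{supported} in a closed set if, outside that set, $\beta$ stays constant, $\theta$ is zero, or $b_\epsilon$ is the unit section, respectively. Such a move changes nothing over the complement of the set. An infinite sequence of moves with locally finite supports is therefore eventually constant near each arrow. It yields a formal flat connection and, after a reparametrization, a smooth deformation of the underlying Cartan connection.

\section{Proof of the $h$-principle}\label{sec:proof}

Our aim is to make $\beta$ vanish by means of the three moves. The analytic input is the holonomic approximation theorem over a cube, which we quote for first-order jets.

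\begin{thm*}[{\cite[Theorem 3.2.1]{EM}}]
Let $I$ be a closed coordinate cube, of any dimension, in the hyperplane $\{\tau=0\}$ of $\R^d$, where $\tau$ is the last coordinate. Let $F$ be a section of $J^1(\R^d,\R^q)$ near $I$ which is holonomic near $\partial I$. There exist an arbitrarily $C^0$-small function $\varphi$ on $I$, vanishing near $\partial I$, and a map $\xi$ defined near the graph $I^\varphi=\{(w,\varphi(w)):w\in I\}$, such that $j^1\xi$ is arbitrarily $C^0$-close to $F$ and equals $F$ near $\partial I$.
\end{thm*}

\begin{lem}\label{lem:local}
Let $\G\tto M$ be any Lie groupoid. Let $Z\subset M$ be a locally finite union of compact sets, each contained in a hypersurface transverse to the orbits. Suppose that a formal flat connection has $\beta=0$ near a closed set $C$. Then a sequence of moves, with locally finite supports contained in any given neighborhood of $Z$, makes $\beta$ vanish near $C\cup Z$.
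\end{lem}

\begin{proof}
We treat the compact sets one at a time, adding each to $C$ when it is done. After subdividing them, we may suppose that $Z$ is a compact subset of the hyperplane $\{\tau=0\}$ in a simply connected chart, and that in this chart $\partial_\tau=\rho(a)$ for a section $a$ of $A$. Over the chart we trivialize $E$ by parallel sections. It becomes a constant Lie algebra $\fg$, and we choose a Lie group integrating $\fg$.

Cover $Z$ by finitely many cubes of a grid in the hyperplane. Take the grid so fine that the cubes lie in the given neighborhood of $Z$, and that $\beta$ vanishes near every cube which meets $C$. We treat the remaining cubes and their faces in order of increasing dimension. Let $I$ be the next one. It does not meet $C$, and $\beta=0$ near $\partial I$. Let $\varOmega$ be the set of points close to $I$ whose projection to the hyperplane avoids all the cubes already settled. We may assume that $\varOmega$ is disjoint from $C$. It suffices to make $\beta$ vanish near $I$ by moves compactly supported in $\varOmega$.

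Apply the quoted theorem to the section $F=(0,\beta)$ of $J^1(\R^d,\fg)$. We obtain $\varphi$, and a $\fg$-valued function $\xi$ near $I^\varphi$ which vanishes near $\partial I$, with $\xi$ close to $0$ and $d\xi$ close to $\beta$. The Maurer--Cartan form $\theta_0=e^{-\xi}d(e^{\xi})$ is then close to $\beta$. The points of $I^\varphi$ near which $\xi$ and $\beta$ do not both vanish form a compact subset of $\varOmega$. Choose a function $\chi$, with values in $[0,1]$, equal to $1$ near this subset, and compactly supported in the part of $\varOmega$ where $\xi$ is defined.

By M1 we move $\beta$ linearly to $\beta'=\beta+\chi\,(\theta_0-\beta)$. This is allowed because $\theta_0$ is close to $\beta$. Next we apply M2 with the compactly supported Maurer--Cartan form $\theta=e^{-\chi\xi}d(e^{\chi\xi})$. No bound on $\theta$ is needed for this. The new form $\beta'-\theta$ vanishes near $I^\varphi$.

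Finally, extend $\varphi$ to the hyperplane, and multiply it by a cut-off function which equals $1$ on the vertical segments joining $I$ to $I^\varphi$ over the support of $\varphi$. We obtain a function $f$, compactly supported in $\varOmega$, such that the time-one flow of $f\partial_\tau$ carries $I$ onto $I^\varphi$. The compactly supported section $fa$ of $A$ generates a path of bisections covering this flow. After applying M3 with this path, we have $\beta=0$ near $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:h}}

\paragraph{Case (ii).} Here $M=M'\times\R$, and the hypersurface $Z=M'\times\{0\}$ is transverse to the orbits. By Lemma \ref{lem:local} we may assume that $\beta=0$ on the set $\{|\tau|<r(x)\}$, for some smooth positive function $r$ on $M'$. The open embeddings
\[
h_\epsilon(x,\tau)=\bigl(x,\ (1-\epsilon)\tau+\epsilon\,r(x)\tanh\tau\bigr)
\]
are covered by sections $b_\epsilon$ whose first component is a unit. After M3 we have $\beta=0$ everywhere, and the underlying connection is flat.

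\paragraph{Case (i).} By a \emph{tube} we mean an invariant neighborhood of an orbit $O$, identified with the linear model on the set $\{|v|<3\}$ in the normal bundle $\pi:\nu\to O$, for an invariant metric. Every orbit has arbitrarily small tubes. The subsets $\{|v|\le c\}$ with $c<3$ are closed in $M$, since they have compact image in the orbit space, which is Hausdorff. We call $\{|v|\le1\}$ the \emph{core} of the tube.

Let $C_0$ be a closed invariant neighborhood of $C$ near which $\beta=0$; it is empty if $C$ is. The orbit space is locally compact and paracompact. So there is a locally finite sequence of tubes $N_1,N_2,\dots$, all avoiding some neighborhood of $C$, whose cores together with $C_0$ cover $M$. Let $C_i$ be the union of $C_0$ and the first $i$ cores. It is closed and invariant. Assuming that $\beta=0$ near $C_{i-1}$, we shall make $\beta$ vanish near $C_i$ by moves supported in $N_i$. This will finish the proof.

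Let $O$ be the central orbit of $N_i$. It has no compact component. Hence it contains a subpolyhedron $\varSigma$ of positive codimension such that $O$ can be isotoped, through open embeddings, into any neighborhood of $\varSigma$ \cite[\S4.3]{EM}. Put
\[
Z=\{v\in\nu:\ |v|\le1,\ \pi(v)\in\varSigma\}.
\]
Every orbit in $N_i$ maps submersively to $O$. So the preimage of a hypersurface of $O$ is a hypersurface transverse to the orbits, and Lemma \ref{lem:local} applies to $Z$. We may therefore assume that $\beta=0$ on an open set $U\supset C_{i-1}\cup Z$.

The fibers of the core over $O$ are compact. So there is a neighborhood $U_0$ of $\varSigma$ in $O$ such that the part of the core lying over $U_0$ is contained in $U$. Choose an isotopy of open embeddings $\psi_\epsilon:O\to O$, with $\psi_0=\id$ and $\psi_1(O)\subset U_0$. The transitive groupoid $\G|O$ is the gauge groupoid of a principal bundle. Parallel transport in that bundle gives sections $c_\epsilon:O\to\G|O$ of $s$, with $c_0=1$ and $t\circ c_\epsilon=\psi_\epsilon$.

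Let $\kappa:[0,3)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac32]$ and to $0$ on $[2,3)$. Let $b_\epsilon(v)$ be the arrow of the linear model given by the action of $c_{\epsilon\kappa(|v|)}(\pi v)$ on $v$. Extend $b_\epsilon$ by units outside $N_i$. The map $h_\epsilon=t\circ b_\epsilon$ is a local diffeomorphism. Indeed, where $|v|<\frac32$ it is a fiberwise isometry covering $\psi_\epsilon$. Where $v\ne0$ it preserves $|v|$ and restricts to a local diffeomorphism of each level set.

Apply M3. The map $h_1$ preserves orbits, so it carries $C_{i-1}$ into itself. It also carries the core of $N_i$ into $U$. Hence $h_1^*\beta$ vanishes on the neighborhood $h_1^{-1}(U)$ of $C_i$. \qed

\subsection{Deducing Corollaries \ref{cor:h} and \ref{cor:compact}}

\begin{proof}[Proof of Corollary \ref{cor:h}]
(1) Necessity follows from Proposition \ref{prop:flat}. Conversely, let $J:A\to E$ be an isomorphism which agrees with $\sigma(\omega)$ on every $\fb_x$, and fix a metric on $A$. At any one point, $J-\sigma(\omega)$ factors through $\rho$. So near that point there is a form $\beta$ with
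\begin{equation}\label{eq:close}
\bigl\|J^{-1}\circ(\sigma(\omega)+\beta\circ\rho)-\id\bigr\|<1 .
\end{equation}
This condition is convex in $\beta$, and a partition of unity gives a global solution. We obtain a formal flat connection, to which Theorem \ref{thm:h} applies.

(2) Suppose that $\alpha^\varPhi$ carries a Haefliger structure as stated, and choose $\beta$ as in \eqref{eq:close} with $J=\id$. For $0\le\epsilon\le1$, the forms $(1-\epsilon)\omega^\varPhi+\epsilon(\omega+\delta\beta)$ are multiplicative and have invertible symbols. Their kernels deform $\varPhi$ into a connection to which Theorem \ref{thm:h} applies.

Conversely, let $\varPhi_\epsilon$ deform $\varPhi$ into a flat connection $\varPhi_1$, and write $\alpha$ for the family $\alpha^{\varPhi_\epsilon}$. The endomorphisms $\zeta_g=\dot\alpha_g\alpha_g^{-1}$ of $A_{tg}$ satisfy $\zeta_{gh}=\zeta_g+\alpha_g\zeta_h\alpha_g^{-1}$. They vanish on $\fb_{tg}$, because the action on isotropy algebras does not depend on $\epsilon$. Using a left Haar system and a normalizing function $c$, as in \cite[\S3]{T22}, put
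\[
u(x)=\int_{th=x}c(sh)\,\zeta_h\,dh .
\]
Then $u(x)$ vanishes on $\fb_x$, and $\dot\alpha_g=u(tg)\,\alpha_g-\alpha_g\,u(sg)$. Let $J_\epsilon$ solve the linear equation $\dot J=uJ$ with $J_0=\id$. It intertwines $\alpha^\varPhi$ with $\alpha^{\varPhi_\epsilon}$, and it fixes every $\fb_x$ pointwise. Transporting the Haefliger structure of $\varPhi_1$ by $J_1^{-1}$ gives the required one.

(3) The groupoid $\G\times\R$ again satisfies (i). Necessity follows from Proposition \ref{prop:flat}. Sufficiency is the relative form of Theorem \ref{thm:h}, with $C=M\times\bigl((-\infty,0]\cup[1,\infty)\bigr)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compact}]
Sufficiency follows from Corollary \ref{cor:h}(1), applied to the homomorphism $(\phi,0):\G\to K\times\R^j$.

For necessity, take the Haefliger structure of a flat connection, and trivialize $A\cong M\times\fg$ by parallel sections. Let $G$ be the simply connected group integrating $\fg$. Since $\G$ is simply connected and $\omega$ vanishes along the units, we have $\omega=\phi^{-1}d\phi$ for a map $\phi:\G\to G$ which sends units to $1$. By the second equation in \eqref{eq:hae}, the representation is $\Ad\circ\phi$. By \eqref{eq:mult}, the maps $\phi(g_1g_2)$ and $\phi(g_1)\phi(g_2)$ have the same logarithmic derivative on the connected manifold of composable pairs. So $\phi$ is a homomorphism, and the trivialization restricts to $d\phi$ on every $\fb_x$.

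Let $K$ be a maximal compact subgroup of $G$. Every compact subgroup of $G$ fixes a point of $G/K$, and $G/K$ is $K$-equivariantly diffeomorphic to a linear representation of $K$ \cite{Abels}. We claim that there is a smooth map $\gamma:M\to G/K$ with $\gamma(tg)=\phi(g)\gamma(sg)$ for all $g$.

Near any orbit, $\G$ is Morita equivalent to the linear action of a compact isotropy group $H$ on a ball \cite{CS}. The equivariant principal $G$-bundle defined by $\phi$ on this ball is trivialized by radial parallel transport for an invariant connection. A point of $G/K$ fixed by $\phi(H)$ then gives such a map $\gamma$ over an invariant open set. The linear structure on $G/K$ provides a $G$-equivariant interpolation $(fK,y,\epsilon)\mapsto f\bigl(\epsilon\cdot f^{-1}y\bigr)$ between any two of its points. Using it together with invariant cut-off functions, we glue the local maps one at a time over a locally finite invariant cover. This proves the claim.

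As $G/K$ is contractible, $\gamma$ lifts to a map $f:M\to G$. The homomorphism $\phi'(g)=f(tg)^{-1}\phi(g)f(sg)$ takes values in $K$. Composing our trivialization of $A$ with $\Ad(f)^{-1}$ gives one which restricts to $d\phi'$ on every $\fb_x$. It remains to choose a linear splitting $\fg=\mathfrak k\oplus\R^j$.
\end{proof}

\end{document}
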